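\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\bX}{\overline X}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Orbital counting on and off the light cone]{Orbital counting on and off the light cone for geometrically finite groups of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count, with a power saving error term, the vectors of norm less than $T$ in a discrete orbit of a geometrically finite subgroup of $SO(n,1)$, $SU(n,1)$ or $Sp(n,1)$. The critical exponent, the vector and the norm are arbitrary, and the skinning measure may be infinite. The formula holds in every representation of height one and fails in every representation of greater height. We apply it to sphere packings with infinite bouquets.
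\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the number of vectors of bounded norm in a discrete orbit of a geometrically finite group. Kim \cite{Ki}, extending work of Kontorovich and Oh \cite{KO}, gave an asymptotic formula when the orbit lies on the light cone and the critical exponent is large. He obtained an error term when the norm is also invariant under a maximal compact subgroup. We remove these three restrictions. Off the light cone the answer changes shape, because the cusps can contribute more than the rest of the orbit.

Let $\F=\R,\C$ or $\mathbb H$, let $n\geq2$, and let $G=SO^0(n,1)$, $SU(n,1)$ or $Sp(n,1)$ act on the left on $(\F^{n,1},\langle\ ,\ \rangle)$. Let $X=G/K$ be the hyperbolic space over $\F$, with maximal curvature $-1$. Put $d_X=\dim_\R X$, $d_\F=\dim_\R\F$ and $D=d_X+d_\F-2$. Throughout, $\Gamma\subset G$ is a non-elementary geometrically finite group with critical exponent $\delta$. An orbit $\Gamma v$ is \emph{discrete} if its bounded subsets are finite, and then we set
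$$\cN(T)=\#\{w\in\Gamma v:\|w\|<T\}.$$
As usual, a norm on $\F^{n,1}$ satisfies $\|wa\|=\|w\|\,|a|$ for $a\in\F$.

The stabilizer $\Gamma_q$ of a parabolic fixed point $q$ is virtually nilpotent. Writing $\rk$ for the Hirsch length, put
$$\kappa_q=\rk\Gamma_q-\rk(\Gamma_q\cap\Gamma_v).$$
Let $\kappa$ be the maximum of $\kappa_q$ over those $q$ which, as null lines, are orthogonal to $v$. If there is no such $q$, let $\kappa=0$. For $\F=\R$ this is the parabolic corank of Oh and Shah \cite{OS1}. We have $0\leq\kappa\leq d_\F$, and $\kappa=0$ on the light cone.

Our main result is the following.

\begin{theorem}\label{main}
There is $\eta>0$, depending only on $\Gamma$, such that for every $v\in\F^{n,1}$ with infinite discrete orbit and every norm on $\F^{n,1}$,
\begin{equation}\label{formula}
\cN(T)=\begin{cases}
cT^\delta+O(T^{\delta-\eta})&\text{if }\kappa<\delta,\\
cT^\delta\log T+c'T^\delta+O(T^{\delta-\eta})&\text{if }\kappa=\delta,\\
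cT^\kappa+c'T^\delta+O(T^{\delta-\eta})&\text{if }\delta<\kappa<\delta+1,\\
cT^\kappa+O(T^{\kappa-1}\log T)&\text{if }\kappa\geq\delta+1,
\end{cases}
\end{equation}
with $c>0$ and $c'\in\R$. In the last line the logarithm can be omitted if $\kappa>\delta+1$.
\end{theorem}

The first line is the case of finite skinning measure. Its leading term goes back to Roblin \cite{Ro}, Oh--Shah \cite{OS1} and Parkkonen--Paulin \cite{PP1}. For $\F=\R$, error terms come from \cite{MO} and the mixing theorems of \cite{EO,LPa}. In general one expects such an error term from Khalil's theorem on exponential mixing \cite{Kh}, which is our main input.

Much less was known in the other three cases. For $\F=\R$ the orders of growth $T\log T$ and $T$ are stated without proof in \cite[Remark 1.7]{OS1}. Leading terms for divergent geodesics in finite volume are found in \cite{OS3,PP2}. Kelmer and Kontorovich \cite{KK} proved a power saving for $SO(2,1)$. For lattices they obtain the second line of \eqref{formula}, but in infinite covolume their error term hides the term $T^\delta$.

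In Kim's range we can say what the exponent is. Suppose $\delta>D/2$. Let $s_1(D-s_1)$, with $D/2<s_1<\delta$, be the second Laplace eigenvalue of $\Gamma\backslash X$ below $D^2/4$. If there is none, put $s_1=D/2$.

\begin{theorem}\label{explicit}
Suppose that $\Gamma$ is torsion-free, $\delta>D/2$, and $\Gamma v$ is a discrete orbit on the light cone. Then for every norm and every $\epsilon>0$,
$$\cN(T)=cT^\delta+O(T^{\delta-\delta'+\epsilon}),\qquad \delta'=\min\Big\{\delta-s_1,\ \frac{2\delta-D}{d_X+1}\Big\}.$$
\end{theorem}

This is the exponent that Lax and Phillips \cite{LP} obtained for round balls in real hyperbolic space. Here the unit ball of the norm need not be round or smooth. Even for lattices in $SL_2(\R)$, the bounds of \cite{BNRW} for general shapes are weaker than those for discs. For explicit error terms in packing problems see \cite{LO,KL,Ed}.

One would like Theorem \ref{main} for every vector in every finite dimensional real representation $V$ of $G$. We determine the $V$ for which it is true. Let $G=KAN$ be an Iwasawa decomposition, where $A=\{a_t\}$ translates at unit speed, and let $M$ be the centralizer of $A$ in $K$. The eigenvalues of $a_t$ on $V$ are $e^{jt}$ with $j\in\Z$. Denote the eigenspaces by $V_j$, and call the largest $j$ the \emph{height} of $V$. Sums of copies of $\F^{n,1}$ have height one, and so do the nontrivial exterior powers of $\R^{n,1}$ and $\C^{n,1}$.

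A norm on a representation of height one is \emph{admissible} if
$$\|kmu\|=\|ku\|\qquad(k\in K,\ m\in M,\ u\in V_1).$$
All $K$-invariant norms are admissible. So are all norms on $\F^{n,1}$, and all norms on $(\R^{n,1})^j$ and $(\C^{n,1})^j$.

\begin{theorem}\label{general}
\begin{enumerate}
\item If $V$ has height one, then \eqref{formula} holds for every infinite discrete orbit in $V$ and every admissible norm, with $\kappa$ defined as in Section \ref{height}.
\item If $V$ has height at least two, then there are a non-elementary geometrically finite $\Gamma\subset G$ and a discrete orbit $\Gamma v\subset V$ for which $\log\cN(T)/\log T$ has no limit.
\end{enumerate}
\end{theorem}

In (1) the stabilizer of $v$ need not be symmetric or horospherical. Admissibility cannot be dropped, even on the light cone (Proposition \ref{realnorm}). We do not claim that $\eta$ or $\delta'$ is optimal.

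{\bf Notation.} We write $f\ll g$ or $f=O(g)$ if $|f|\leq Cg$, and $f\asymp g$ if $f\ll g\ll f$. Constants may depend on $\Gamma$, $v$ and the norm.

{\bf Outline of the proof.} If $\gamma^{-1}$ moves the origin in the direction $\zeta\in\partial X$ by a distance $t$, then $\|\gamma v\|$ has size about $P_v(\zeta)e^t$, for a certain Lipschitz function $P_v$. Mixing counts the $\gamma$ for which $\zeta$ stays away from the zeros of $P_v$. Modulo $\Gamma_v$, the only zeros that matter are finitely many parabolic points $q$, and each orbit $\Gamma_qv$ looks like a lattice of rank $\kappa_q$. This gives an exact decomposition of $\cN(T)$ into one sum of the first kind and finitely many double sums over $\Gamma\times\Z^{\kappa_q}$ (Proposition \ref{decomposition}). We evaluate the double sums by Dirichlet's hyperbola method. For Theorem \ref{explicit} we bound the boundary value of an Eisenstein series by an energy estimate, and pair it with a power of the norm.

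Here is an application to packings.

\begin{corollary}\label{spheres}
Let $G=SO^0(n,1)$ and $0\leq j\leq n-2$. Let $\mathcal P$ be an infinite family of round $j$-spheres in a bounded subset of $\R^{n-1}$ which is a finite union of $\Gamma$-orbits. Suppose that for each $T$ the number of spheres in $\mathcal P$ of curvature less than $T$ is finite. Then this number satisfies \eqref{formula} for some integer $\kappa\geq0$. If $j=n-2$, then $\kappa\leq1$, with equality exactly when some sphere of $\mathcal P$ through a parabolic point $q$ has infinite $\Gamma_q$-orbit.
\end{corollary}

This covers the bounded circle packings with $\delta\leq1$ and an infinite bouquet at a parabolic point, which are excluded in \cite{OS2}.

{\bf Organization of the paper.} Section \ref{pre} collects background, and Section \ref{equid} turns mixing into a count of group elements. Sections \ref{height} and \ref{cusps} describe the orbit. Section \ref{counting} proves Theorem \ref{general}(1), which contains Theorem \ref{main}. Theorem \ref{explicit} is proved in Section \ref{cone}, the counterexamples are in Section \ref{limits}, and Section \ref{application} treats packings.

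\section{Preliminaries}\label{pre}

By Selberg's lemma $\Gamma$ has a torsion-free normal subgroup of finite index. The set $\Gamma v$ is a finite union of its orbits, all with the same $\kappa$. So we assume that $\Gamma$ is torsion-free.

We realize $X$ as the unit ball of $\F^n$, with origin $o$ and standard Hermitian product $\langle\!\langle\ ,\ \rangle\!\rangle$. The group $G$ acts smoothly on the closed ball $\bX$. Lipschitz conditions on $\bX$ refer to the Euclidean metric. For $\zeta\in\partial X$ put $\hat\zeta=(\zeta,1)\in\F^{n,1}$. The point at distance $t$ from $o$ in the direction $\zeta$ is $\zeta_t=\tanh(t)\zeta$. The Busemann function at $\xi$ is
$$B_\xi(x)=\log\frac{|1-\langle\!\langle\xi,x\rangle\!\rangle|}{\sqrt{1-|x|^2}}.$$
Put $\varrho(\xi,\zeta)=\frac12|1-\langle\!\langle\xi,\zeta\rangle\!\rangle|$. Then $B_\xi+B_\zeta=\log\varrho(\xi,\zeta)$ on the geodesic from $\zeta$ to $\xi$, and
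\begin{equation}\label{busemann}
e^{B_\xi(\zeta_t)-t}=\varrho(\xi,\zeta)+O(e^{-2t}).
\end{equation}
In particular $B_\xi=d(o,\cdot)+O(1)$ outside any neighborhood of $\xi$.

Let $\xi_\pm=\lim_{t\to\infty}a_{\pm t}o$, so that $MAN$ is the stabilizer of $\xi_+$. For $g=ka_tl^{-1}$ with $k,l\in K$ and $t\geq0$, put $|g|=t$, $g^+=k\xi_+$ and $g^-=l\xi_-$. Thus $g^\pm$ is the direction of $g^{\pm1}o$, chosen arbitrarily if $t=0$. A computation with $a_t$ gives
\begin{equation}\label{contract}
|g\xi-g^+|\ll_a e^{-|g|}\qquad\text{if }|\xi-g^-|\geq a>0.
\end{equation}

Let $\Lambda$ be the limit set. Let $\cC$ be a closed metric neighborhood of the convex hull of $\Lambda$ which contains $o$. We use the following facts about geometrically finite groups \cite{Bo}.
\begin{enumerate}
\item[(F1)] Every limit point is conical or parabolic. If $q$ is parabolic, then $\Gamma_q$ is finitely generated, virtually nilpotent, and preserves the horospheres at $q$.
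\item[(F2)] There are Busemann functions $b_q$ at the parabolic points, with $b_{\gamma q}\circ\gamma=b_q$, whose horoballs $H_q=\{b_q<0\}$ miss $o$, have disjoint closures, and form a locally finite family.
\item[(F3)] For each $L\geq0$, the set $\{y\in\cC:b_q(y)\geq-L\text{ for all }q\}$ is compact modulo $\Gamma$.
\end{enumerate}
It follows that $\cC\cap\{b_q=-L\}$ is compact modulo $\Gamma_q$. Hence every ray $[\gamma o,q)$ passes within a bounded distance of $\Gamma_qo$. So $\Gamma o\subset\Gamma_q\Omega_q$ for a compact set $\Omega_q\subset\bX\setminus\{q\}$.

A subgroup $\Gamma'\subset\Gamma$ acts properly on any invariant open set $Y\subset\bX$ which misses its limit set. Given a compact $\Omega\subset Y$, take a Lipschitz function $\theta_0\geq0$ with compact support in $Y$ and $\theta_0\geq1$ on $\Omega$. Put $\theta=\theta_0/\max(1,\sum_{\gamma\in\Gamma'}\theta_0\circ\gamma)$. Then $\theta$ is Lipschitz, and $\sum_{\gamma\in\Gamma'}\theta\circ\gamma\leq1$ with equality on $\Gamma'\Omega$. We call $\theta$ a \emph{cutoff} for $(\Gamma',Y,\Omega)$.

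Let $\nu$ be the Patterson--Sullivan probability measure. Its support is $\Lambda$, and $d\gamma_*\nu(\xi)=e^{-\delta B_\xi(\gamma o)}d\nu(\xi)$. The shadow lemma gives $\#\{\gamma:|\gamma|\leq r\}\ll e^{\delta r}$. The Bowen--Margulis--Sullivan measure is $dm=\varrho(\xi,\zeta)^{-\delta}d\nu(\zeta)\,d\nu(\xi)\,ds$ on $T^1X$, where $\zeta,\xi$ are the backward and forward endpoints and $s$ is arc length. It has finite mass $|m|$ modulo $\Gamma$. See \cite{CI,Ro}. Let $\mathcal G_t$ be the geodesic flow.

\begin{theorem}[Khalil {\cite[Theorem 1.1]{Kh}}]\label{mixing}
There is $\sigma_0>0$ such that, for $t\geq0$ and $C^3$ functions $f_1,f_2$ supported in a fixed compact subset of $\Gamma\backslash T^1X$,
$$\int(f_1\circ\mathcal G_{-t})f_2\,dm=\frac{m(f_1)m(f_2)}{|m|}+O(\|f_1\|_{C^3}\|f_2\|_{C^3}e^{-\sigma_0t}).$$
\end{theorem}

We may assume $\sigma_0<\min(1,\delta)$.

\section{Equidistribution}\label{equid}

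Put $\mu=(\delta|m|)^{-1}\nu\otimes\nu$. The next statement is an effective form of Roblin's equidistribution theorem \cite[Chapter 4]{Ro}, and the proof follows his method.

\begin{proposition}\label{bisector}
There is $\eta_0\in(0,\min(1,\delta))$, depending only on $\Gamma$, with the following property. Let $\varphi,F$ be $L$-Lipschitz functions on $\partial X\times\partial X$ with $0\leq\varphi\leq L$ and $L^{-1}\leq F\leq L$. Let $w,\ell:\Gamma\to\R$ satisfy
$$|w(\gamma)-\varphi(\gamma^+,\gamma^-)|\leq Le^{-|\gamma|},\qquad|\ell(\gamma)-e^{|\gamma|}F(\gamma^+,\gamma^-)|\leq L.$$
Then for $T\geq1$,
$$\sum_{\ell(\gamma)<T}w(\gamma)=T^\delta\int\varphi F^{-\delta}d\mu+O_L(T^{\delta-\eta_0}).$$
\end{proposition}

\begin{proof}
Since $\nu$ is not a point mass, there is a smooth $\beta\geq0$ on $\partial X\times\partial X$, vanishing near the diagonal, with $\int\beta(\zeta,\xi)d\nu(\zeta)=1$ for all $\xi$. Let $0<\epsilon<1$, and let $C$ denote constants depending only on $d_X$. Take a partition of unity $\{\varphi_i\}$ on $\partial X$ by $O(\epsilon^{-C})$ functions with supports of diameter at most $\epsilon$. Take $\psi\geq0$ supported in $[-\epsilon,\epsilon]$ with integral $1$. All these functions can be chosen with $C^3$ norm $O(\epsilon^{-C})$. At a unit vector with base point $x$ and endpoints $\zeta,\xi$, put
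$$f_1=\varphi_i(\xi)\beta(\zeta,\xi)\varrho(\xi,\zeta)^\delta\psi(-B_\xi(x)),\qquad f_2=\varphi_j(\zeta)\beta(\xi,\zeta)\varrho(\xi,\zeta)^\delta\psi(B_\zeta(x)).$$
These are supported in a fixed compact set, and have integrals $\nu(\varphi_i)$ and $\nu(\varphi_j)$.

The correlation of their sums over $\Gamma$ is $\sum_\gamma I_\gamma$, where $I_\gamma=\int(f_1\circ\gamma\circ\mathcal G_{-t})f_2\,dm$. With $s=B_\zeta(x)$ and $\zeta'=\gamma\zeta$,
\begin{multline*}
I_\gamma=\iiint\varphi_i(\gamma\xi)\,\varphi_j(\gamma^{-1}\zeta')\,\beta(\zeta',\gamma\xi)\,\beta(\xi,\gamma^{-1}\zeta')\,\big(\varrho(\gamma\xi,\zeta')e^{-B_{\zeta'}(\gamma o)}\big)^\delta\\
\times\psi(s)\,\psi\big(s-t+B_\xi(\gamma^{-1}o)-\log\varrho(\xi,\gamma^{-1}\zeta')\big)\,ds\,d\nu(\zeta')\,d\nu(\xi).
\end{multline*}
Where the integrand is nonzero, the geodesic from $\zeta$ to $\xi$ passes near $\gamma^{-1}o$ and, a time $t$ later, near $o$. So $|\gamma|=t+O(1)$. For large $t$ it also follows that $|\xi-\gamma^-|\geq a$ and $|\zeta'-\gamma^+|\geq a$, for a fixed $a>0$. We take $a$ so small that this region contains the support of $\beta(\zeta',\gamma^+)\beta(\xi,\gamma^-)$. Applying \eqref{busemann} and \eqref{contract} on this region gives
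$$I_\gamma=e^{-\delta|\gamma|}\big(\varphi_i(\gamma^+)\varphi_j(\gamma^-)\Psi(|\gamma|-t)+O(\epsilon^{-C}e^{-t})\big),$$
where $\Psi(r)=\int\psi(s)\psi(s+r)ds$. There are $O(e^{\delta t})$ relevant $\gamma$, so Theorem \ref{mixing} yields
$$\sum_\gamma e^{-\delta|\gamma|}\varphi_i(\gamma^+)\varphi_j(\gamma^-)\Psi(|\gamma|-t)=\frac{\nu(\varphi_i)\nu(\varphi_j)}{|m|}+O(\epsilon^{-C}e^{-\sigma_0t}).$$
The function $\Psi\geq0$ has integral $1$ and support in $[-2\epsilon,2\epsilon]$. Multiply by $e^{\delta t}$ and integrate over $0\leq t\leq r\pm2\epsilon$. This gives
\begin{equation}\label{boxes}
\sum_{|\gamma|<r}\varphi_i(\gamma^+)\varphi_j(\gamma^-)=(1+O(\epsilon))\,\mu(\varphi_i\otimes\varphi_j)\,e^{\delta r}+O(\epsilon^{-C}e^{(\delta-\sigma_0)r}).
\end{equation}

Now let $T$ be large. Replacing $w$ by $\varphi$ costs $O(\sum_{e^{|\gamma|}\ll T}e^{-|\gamma|})=O(T^{\delta-\sigma_0})$. The resulting sum lies between the two sums over $e^{|\gamma|}F(\gamma^+,\gamma^-)<T\pm L$. On the support of $\varphi_i\otimes\varphi_j$, both $\varphi$ and $F$ are constant up to $O_L(\epsilon)$. Summing \eqref{boxes} over $i,j$ gives the stated main term with error $O_L(\epsilon T^\delta+\epsilon^{-C}T^{\delta-\sigma_0})$. Take $\epsilon$ to be a small negative power of $T$.
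\end{proof}

\section{Representations of height one}\label{height}

Until the end of Section \ref{counting}, $V=V_1\oplus V_0\oplus V_{-1}$ has height one and $\|\cdot\|$ is admissible. Fix a Euclidean norm $|\cdot|$ for which $K$ is orthogonal and $A$ is symmetric. Let $\pi$ be the projection to $V_1$. The group $M$ preserves each $V_j$, and $N$ fixes $V_1$ pointwise. For $u\in V$ and $k,l\in K$, define
$$Q_u(k\xi_+,l\xi_-)=\|k\pi(l^{-1}u)\|,\qquad P_u(l\xi_-)=|\pi(l^{-1}u)|.$$
Admissibility makes $Q_u$ well defined. It is $O(|u|)$-Lipschitz, $Q_u(\xi,\zeta)\asymp P_u(\zeta)$, and
\begin{equation}\label{cartan}
\|gu\|=e^{|g|}Q_u(g^+,g^-)+O(|u|).
\end{equation}
Apply this to $gu=(g\gamma^{-1})(\gamma u)$ and let $|g|\to\infty$. We get $Q_{\gamma u}(\xi,\gamma\zeta)=e^{-B_\zeta(\gamma^{-1}o)}Q_u(\xi,\zeta)$. Therefore, away from the zeros,
\begin{equation}\label{invariance}
\gamma_*\big(Q_u(\xi,\cdot)^{-\delta}\nu\big)=Q_{\gamma u}(\xi,\cdot)^{-\delta}\nu\qquad(\gamma\in\Gamma).
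\end{equation}

Define $\Phi_u(go)=|g^{-1}u|$ for $u\neq0$. Then $\Phi_{gu}(gx)=\Phi_u(x)$, and $\log\Phi_u$ is $1$-Lipschitz for the hyperbolic metric. Along a geodesic $\Phi_u^2$ is a nonnegative combination of $e^{2t},1,e^{-2t}$, so it is convex. Moreover
\begin{equation}\label{ray}
e^tP_u(\zeta)\leq\Phi_u(\zeta_t)\leq e^tP_u(\zeta)+|u|\qquad(t\geq0).
\end{equation}
Hence $P_u(x)=e^{-d(o,x)}\Phi_u(x)$ extends $P_u$ continuously to $\bX$.

Fix $v$ with infinite discrete orbit, and scale $|\cdot|$ so that $|v|=1$. Let $Z\subset\partial X$ be the zero set of $P_v$. It is $\Gamma_v$-invariant. It contains the limit set of $\Gamma_v$, because $\Phi_v$ is constant on $\Gamma_vo$. We define
$$\kappa=\max\{\kappa_q:q\in Z\text{ parabolic}\},$$
with $\kappa=0$ if this set is empty. For $V=\F^{n,1}$ one has $Q_v(\xi,\zeta)=\frac12\|\hat\xi\|\,|\langle\hat\zeta,v\rangle|$, so this agrees with the introduction.

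\begin{lemma}\label{regular}
Let $\chi\geq0$ be Lipschitz on $\bX$, let $a>0$, and let $0<\eta\leq\eta_0$. Uniformly in $T>0$, $R\geq0$ and $u\neq0$ with $P_u\geq a|u|$ on $\supp\chi$,
$$\sum_{\|\gamma u\|<T,\ Re^{|\gamma|}<T}\chi(\gamma^{-1}o)=T^\delta\int\chi(\zeta)\max(Q_u,R)^{-\delta}d\mu(\xi,\zeta)+O\big((T/|u|)^{\delta-\eta}\big).$$
\end{lemma}

\begin{proof}
There is $a'>0$ such that $\|\gamma u\|\geq a'|u|e^{|\gamma|}$ when $\chi(\gamma^{-1}o)\neq0$, and $Q_u(\xi,\zeta)\geq a'|u|$ when $\chi(\zeta)\neq0$. So neither the sum nor the integral changes if we replace $R$ by $R'=\max(R,a'|u|)$. If $T<R'$, both terms are $O((T/R')^\delta)$. Otherwise apply Proposition \ref{bisector} at $T/R'$, with $w(\gamma)=\chi(\gamma^{-1}o)$, $F=\max(Q_u/R',1)$ and $\ell(\gamma)=\max(\|\gamma u\|/R',e^{|\gamma|})$. By \eqref{cartan}, its hypotheses hold with $L$ independent of $u$ and $R$.
\end{proof}

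\section{Parabolic fixed points}\label{cusps}

Let $q\in Z$ be parabolic. Conjugating $M$, $A$ and $N$ by an element of $K$, we may assume $q=\xi_+$. Then $\Gamma_q\subset MN$, and $P_v(q)=0$ means $v\in V_0\oplus V_1$.

\begin{lemma}\label{lattice}
There are a discrete subgroup $\mathcal L\subset V_1$ of rank $\kappa_q$ and a surjection $\tau:\Gamma_qv\to\mathcal L$, all of whose fibers have the same finite size, such that $u\in M\tau(u)+O(1)$ for $u\in\Gamma_qv$.
\end{lemma}

\begin{proof}
We begin with a classical argument of Bieberbach type. Choose a nilpotent normal subgroup $\Gamma'\subset\Gamma_q$ of finite index whose projection to $M$ has connected closure $S$. Then $S$ is a torus. Write $\operatorname{Lie}N=\mathfrak g_1\oplus\mathfrak g_2$, where $\mathfrak g_jV_i\subset V_{i+j}$. The group $MN$ acts by Euclidean isometries on $N/\exp\mathfrak g_2=\mathfrak g_1$. Let $\mathfrak e\subset\mathfrak g_1$ be the subspace fixed by $S$. The action of $\Gamma'$ is the product of an action on $\mathfrak e$ by translations and an action on $\mathfrak e^\perp$.

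Some $p_0\in\Gamma'$ has linear part $m_0$ without eigenvalue $1$ on $\mathfrak e^\perp$. If an element of $\Gamma'$ translates $\mathfrak e^\perp$ by $Y$, its iterated commutators with $p_0$ translate by $(m_0-1)^jY$. So $Y=0$ by nilpotency. Thus the action on $\mathfrak e^\perp$ is abelian, and it fixes the unique fixed point $Y_0$ of $p_0$. With $n_0=\exp Y_0$ we get
$$n_0^{-1}pn_0=m_p\exp(Y_p+Y_p'),\qquad m_p\in S,\quad Y_p\in\mathfrak e,\quad Y_p'\in\mathfrak g_2,$$
and $p\mapsto Y_p$ is a homomorphism on $\Gamma'$.

The vector $v'=n_0^{-1}v$ lies in $V_0\oplus V_1$, so $\exp(Y_p+Y_p')v'=v'+Y_pv'$. Hence the homomorphism $\tau_0(p)=Y_pv'\in V_1$ satisfies
$$pv=m_p\tau_0(p)+n_0m_pv'=m_p\tau_0(p)+O(1).$$
It is bounded, and so zero, on $\Gamma'_v$. It therefore induces a map $\tau$ from $\Gamma'v$ onto $\mathcal L=\tau_0(\Gamma')$, with fibers of size $[\ker\tau_0:\Gamma'_v]$. The preimage of a bounded set is bounded, hence finite. So this index is finite, and $\mathcal L$ is discrete of rank $\rk\Gamma'-\rk\Gamma'_v=\kappa_q$. Finally, $\Gamma_qv$ is a finite disjoint union of sets $p_j\Gamma'v$, and $p_j$ acts on $V_1$ through $M$. Put $\tau(p_ju)=\tau(u)$.
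\end{proof}

In particular $\kappa\leq\dim V_1$. For $\xi=k\xi_+$, let $\|u\|_\xi=\|ku\|$ on $V_1$. This is an $M$-invariant norm, and $\|u\|_{\xi'}=\|u\|_\xi(1+O(|\xi-\xi'|))$. Suppose $\kappa_q\geq1$. Comparing the number of lattice points in a convex body with its volume gives
\begin{equation}\label{gauss}
\#\{u\in\Gamma_qv:\|\tau(u)\|_\xi<r\}=\alpha(\xi)r^{\kappa_q}+O\big((1+r)^{\kappa_q-1}\big)
\end{equation}
uniformly in $\xi$ and $r>0$, where $\alpha$ is a positive Lipschitz function.

If $g=ka_tn$, then $k\xi_+=gq$ and $t=B_q(g^{-1}o)$. So for $u\in\Gamma_qv$, Lemma \ref{lattice} gives
\begin{align}
\|gu\|&=e^{B_q(g^{-1}o)}\|\tau(u)\|_{gq}+O(e^{|g|}),\label{product}\\
\Phi_u(x)&=e^{B_q(x)}|u|+O(e^{d(o,x)}),\label{productE}\\
Q_u(\xi,\zeta)&=\varrho(q,\zeta)\|\tau(u)\|_\xi+O(1)\qquad(\zeta\neq q).\label{productQ}
\end{align}
The second formula is the first for the norm $|\cdot|$. The third is its limit as $|g|\to\infty$.

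We next show that these cusps account for every orbit point that Lemma \ref{regular} misses. Put $\Phi^*=\max(\Phi_v,1)$. For $x=\zeta_t$, let $z=z(x)$ be the point of $[o,x]$ at distance $\min(t,-\log P_v(\zeta))$ from $o$. By \eqref{ray},
\begin{equation}\label{corner}
\Phi_v(z)\leq2,\qquad e^{d(z,y)}\leq\Phi^*(y)\leq2e^{d(z,y)}\quad\text{for }y\in[z,x].
\end{equation}
For parabolic $q\in Z$, put $\omega_q=\log\Phi^*-b_q$. Then $\omega_{hq}\circ h=\omega_q$ for $h\in\Gamma_v$.

\begin{lemma}\label{depth}
We have $\omega_q(x)=-b_q(z(x))+O(1)$, uniformly in $q$ and $x\in X$.
\end{lemma}

\begin{proof}
By \eqref{corner} we must show $b_q(x)-b_q(z)=d(x,z)+O(1)$. We may assume $d(x,z)>3$. Let $y\in[z,x]$ have $d(z,y)=3$. Then $\Phi^*(y)\geq e^3$, while $\Phi^*=1$ on $[o,q)$. So $y$ is at distance at least $3$ from $[o,q)$. The triangle with vertices $o,x,q$ is $1$-thin, so $y$ is within distance $1$ of $[x,q)$. The claim follows.
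\end{proof}

\begin{lemma}\label{finite}
The parabolic points in $Z$ form finitely many $\Gamma_v$-orbits. For each $L$ there is a compact $\Omega\subset\bX\setminus Z$ such that $\Gamma_v\Omega$ contains every $x\in\Gamma o$ with $\omega_q(x)\leq L$ for all parabolic $q\in Z$.
\end{lemma}

\begin{proof}
The set $\cC_v=\cC\cap\{\Phi_v\leq2\}$ is convex and $\Gamma_v$-invariant, and contains $o$. We first observe:
\begin{itemize}
\item[$(*)$] For each $L'$, the points $y\in\cC_v$ with $b_q(y)\geq-L'$ for all $q$ lie within a bounded distance of $\Gamma_vo$.
\end{itemize}
Indeed, by (F3) such a point is at bounded distance from some $\gamma^{-1}o$. Then $|\gamma v|\ll1$, so $\gamma$ lies in one of finitely many cosets of $\Gamma_v$.

If $H_q$ meets $\cC_v$, so does $\partial H_q$. By $(*)$ and local finiteness, these $q$ form finitely many $\Gamma_v$-orbits. They include each parabolic $q\in Z$, since then $[o,q)\subset\cC_v$. This proves the first assertion.

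If $q\notin Z$, then $P_v$ is bounded away from zero on $H_q$, so $H_q\cap\cC_v$ is bounded. Hence the functions $b_q$ with $q\notin Z$ have a common lower bound on $\cC_v$. Let $x$ be as in the statement. By Lemma \ref{depth}, $(*)$ applies to $z(x)$. So for some $h\in\Gamma_v$,
$$d(o,hx)\leq d(z(x),x)+O(1)\leq\log\Phi^*(hx)+O(1).$$
Thus either $d(o,hx)\ll1$ or $P_v(hx)\gg1$.
\end{proof}

Let $q_1,\dots,q_r$ represent the parabolic points of $Z$ modulo $\Gamma_v$. Let $\theta_i$ be a cutoff for $(\Gamma_{q_i},\bX\setminus\{q_i\},\Omega_{q_i})$. For a large constant $L_0$, put
$$U_i=\{u\in\Gamma_{q_i}v:|u|>L_0\}.$$
Then $U_i$ is empty if $\kappa_{q_i}=0$. By \eqref{productE}, $P_u\asymp|u|$ on $\supp\theta_i$ for $u\in U_i$.

\begin{proposition}\label{decomposition}
If $L_0$ is large enough, there is a Lipschitz function $\chi_0\geq0$ with compact support in $\bX\setminus Z$ such that for all $T$,
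\begin{equation}\label{split}
\cN(T)=\sum_{\|\gamma v\|<T}\chi_0(\gamma^{-1}o)+\sum_{i=1}^rS_i(T),\qquad S_i(T)=\sum_{u\in U_i}\ \sum_{\|\gamma u\|<T}\theta_i(\gamma^{-1}o).
\end{equation}
\end{proposition}

\begin{proof}
Put $\Theta_{q_i}=\sum\theta_i\circ p$, summed over $p\in\Gamma_{q_i}$ with $pv\in U_i$. This is a locally Lipschitz function $\bX\setminus\{q_i\}\to[0,1]$, invariant under $\Gamma_{q_i}\cap\Gamma_v$. Define $\Theta_{h^{-1}q_i}=\Theta_{q_i}\circ h$ for $h\in\Gamma_v$. Summing over all parabolic $q\in Z$, let
$$\Theta=\sum_q\Theta_q=\sum_{i=1}^r\ \sum_{g\in\Gamma,\ gv\in U_i}\theta_i\circ g.$$

Suppose $x\in X$, $p\in\Gamma_{q_i}$ and $\theta_i(px)\neq0$. Since $\Phi_v(x)=\Phi_{pv}(px)$, formula \eqref{productE} gives $e^{\omega_{q_i}(x)}=C_i|pv|+O(1)$ with $C_i>0$. So there is $C$, independent of large $L_0$, such that
\begin{align*}
\Theta_q(x)&=0\quad\text{if }x\in X\text{ and }\omega_q(x)<\log L_0-C,\\
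\Theta_q(x)&=1\quad\text{if }x\in\Gamma o\text{ and }\omega_q(x)>\log L_0+C.
\end{align*}
For large $L_0$, Lemma \ref{depth} shows that $\Theta_q(x)\neq0$ forces $z(x)\in H_q$. Hence at most one $\Theta_q(x)$ is nonzero. By \eqref{corner}, $d(o,z(x))\leq\log(2/P_v(x))$. So only finitely many $\Theta_q$ are nonzero near a given point of $\bX\setminus Z$. Thus $\Theta$ is a locally Lipschitz $\Gamma_v$-invariant function $\bX\setminus Z\to[0,1]$. By Lemma \ref{finite}, it equals $1$ on $\Gamma o\setminus\Gamma_v\Omega$ for some compact $\Omega\subset\bX\setminus Z$.

Let $\chi$ be a cutoff for $(\Gamma_v,\bX\setminus Z,\Omega)$, and put $\chi_0=\chi\cdot(1-\Theta)$. Then
\begin{equation}\label{unity}
\sum_{h\in\Gamma_v}\chi_0\circ h+\Theta=1
\end{equation}
on $\Gamma o$, and by continuity on $\Lambda\setminus Z$. For $w=\gamma_0v$, evaluate this at $\gamma_0^{-1}o$:
$$\sum_{\gamma v=w}\chi_0(\gamma^{-1}o)+\sum_i\sum_{u\in U_i}\sum_{\gamma u=w}\theta_i(\gamma^{-1}o)=1.$$
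Now sum over $w$ with $\|w\|<T$.
\end{proof}

\section{Orbital counting}\label{counting}

\begin{proposition}\label{hyperbola}
If $\kappa_{q_i}\geq1$, then $S_i(T)$ satisfies \eqref{formula} with $\kappa_{q_i}$ in place of $\kappa$.
\end{proposition}

\begin{proof}
We drop the index $i$ and write $\kappa$ for $\kappa_q$. Note that $\theta$ does not vanish identically on $\Lambda$, because its $\Gamma_q$-translates sum to $1$ on $\Lambda\setminus\{q\}$.

Suppose $\kappa<\delta$. Take $\eta<\min(\eta_0,\delta-\kappa)$, so that $\sum_{u\in U}|u|^{\eta-\delta}$ converges by \eqref{gauss}. The result follows by summing Lemma \ref{regular}, with $R=0$, over $u\in U$.

Now let $\kappa\geq\delta$. For a parameter $R$ with $1\ll R\leq T$, write $S=S'+S''$, where $S'$ contains the terms with $e^{|\gamma|}<T/R$.

In $S'$ we sum first over $u$. By \eqref{product} and \eqref{gauss},
\begin{equation}\label{short}
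S'=\sum_{e^{|\gamma|}<T/R}\Big(w(\gamma)\big(Te^{-|\gamma|}\big)^\kappa+O\big((Te^{-|\gamma|})^{\kappa-1}\big)\Big),
\end{equation}
where $w(\gamma)=\theta(\gamma^{-1}o)\,\alpha(\gamma q)\,e^{\kappa(|\gamma|-B_q(\gamma^{-1}o))}$. By \eqref{busemann} and \eqref{contract},
$$w(\gamma)=\varphi(\gamma^+,\gamma^-)+O(e^{-|\gamma|}),\qquad\varphi(\xi,\zeta)=\alpha(\xi)\theta(\zeta)\varrho(q,\zeta)^{-\kappa}.$$
Put $c_1=\delta\int\varphi\,d\mu>0$. Proposition \ref{bisector} and partial summation give
\begin{equation}\label{partial}
\sum_{e^{|\gamma|}<y}w(\gamma)e^{-\kappa|\gamma|}=c_0+c_1I(y)+O(y^{\delta-\kappa-\eta_0}).
\end{equation}
Here $I(y)=\log y$ if $\kappa=\delta$. If $\kappa>\delta$, then $I(y)=y^{\delta-\kappa}/(\delta-\kappa)$, and $c_0>0$ is the sum of the full series.

If $\kappa\geq\delta+1$, take $R$ to be a constant so small that $S''=0$. The error terms in \eqref{short} add up to $O(T^{\kappa-1})$, with an extra factor $\log T$ when $\kappa=\delta+1$. This proves the last case.

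It remains to treat $\delta\leq\kappa<\delta+1$. Let $R\geq1$. From \eqref{short} and \eqref{partial},
$$S'=c_0T^\kappa+c_1T^\kappa I(T/R)+O\big(T^{\delta-\eta_0}R^\kappa+T^\delta R^{\kappa-1-\delta}\big).$$
In $S''$ we sum first over $\gamma$. Only the $O(R^\kappa)$ vectors $u$ with $|u|\ll R$ contribute. For each of them, subtract Lemma \ref{regular} from its case $R=0$. This gives
$$S''=T^\delta\int\theta(\zeta)\sum_{u\in U}\max\big(Q_u^{-\delta}-R^{-\delta},0\big)\,d\mu+O(T^{\delta-\eta_0}R^\kappa).$$
For $\zeta\in\supp\theta$, let $n(y)=\#\{u\in U:Q_u(\xi,\zeta)<y\}$. As $L_0$ is large, $n(1)=0$, and the inner sum equals $\delta\int_1^Rn(y)y^{-\delta-1}dy$. By \eqref{productQ} and \eqref{gauss}, $\theta(\zeta)n(y)=\varphi(\xi,\zeta)y^\kappa+O(y^{\kappa-1})$ for $y\geq1$. Since $\kappa-1<\delta$, there is a constant $c_2$ with
$$S''=T^\delta\Big(c_1\int_1^Ry^{\kappa-\delta-1}dy+c_2\Big)+O\big(T^{\delta-\eta_0}R^\kappa+T^\delta R^{\kappa-1-\delta}\big).$$

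The main terms involving $R$ cancel in $S'+S''$. What remains is
$$c_1T^\delta\log T+(c_0+c_2)T^\delta\quad(\kappa=\delta),\qquad c_0T^\kappa+\Big(c_2-\frac{c_1}{\kappa-\delta}\Big)T^\delta\quad(\kappa>\delta).$$
With $R=T^{\eta_0/(\delta+1)}$ the error is $O(T^{\delta-\eta})$, where $\eta=\eta_0(\delta+1-\kappa)/(\delta+1)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}(1)]
Apply Lemma \ref{regular} to the first sum in \eqref{split}, and Proposition \ref{hyperbola} to the others. The numbers $\kappa_{q_i}$ are integers. So if $\kappa<\delta+1$, every $\kappa_{q_i}<\kappa$ falls under the first line of \eqref{formula}. If $\kappa\geq\delta+1$, those terms are absorbed in the error. Integrality also shows that $\eta$ can be chosen in terms of $\eta_0$ and $\delta$ alone. This proves \eqref{formula}, with $c>0$ when $\kappa\geq\delta$.

When $\kappa<\delta$, the coefficient is $\int\chi_0Q_v^{-\delta}d\mu+\sum_i\sum_{u\in U_i}\int\theta_iQ_u^{-\delta}d\mu$. By \eqref{invariance} and \eqref{unity}, this is
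\begin{equation}\label{constant}
c=\int_{\Lambda\times\Gamma_v\backslash(\Lambda\setminus Z)}Q_v^{-\delta}\,d\mu.
\end{equation}
It is positive unless $\Lambda\subset Z$. In that case $\Phi_v\leq1$ on every ray from $o$ to $\Lambda$. Fix distinct $\zeta,\zeta'\in\Lambda$. Each $\gamma o$ is at a fixed distance from the geodesic $(\gamma\zeta,\gamma\zeta')$, hence at bounded distance from one of these rays. So $\Gamma v$ would be bounded, and therefore finite.
\end{proof}

For $V=\F^{n,1}$, the norm enters \eqref{constant} through the factor $\int\|\hat\xi\|^{-\delta}d\nu(\xi)$. Thus the integral over $K$ in the main theorem of \cite{Ki} should be taken against the Patterson--Sullivan measure.

\section{The error term on the light cone}\label{cone}

We now assume the hypotheses of Theorem \ref{explicit}. The spectrum of $-\Delta$ on $L^2(\Gamma\backslash X)$ below $D^2/4$ consists of finitely many eigenvalues $s_j(D-s_j)$, with $D/2<s_j\leq s_0=\delta$. This is due to Lax and Phillips \cite{LP} for $\F=\R$ and to Li \cite{Li} in general. Fix a small $\epsilon>0$ and write $\sigma=\re s$. The bounds below are uniform in the strip $D/2+\epsilon\leq\sigma\leq\delta+\epsilon$, outside fixed small discs about the $s_j$.

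Let $\Delta_S$ be the round Laplacian on $\partial X$. Let $\Pi_k$ be the projection of $L^2(\partial X)$ onto the space $\mathcal H_k$ of polynomials of degree at most $k$. Put
$$\mathcal P_{s,r}\phi(\zeta)=\int e^{-sB_\xi(\zeta_r)}\phi(\xi)\,d\xi.$$
We recall two facts from \cite{He}. First, $L^2(K/M)$ is multiplicity free, so $K$-equivariant operators commute with $\Pi_k$. Second, locally uniformly in $\sigma>D/2$,
\begin{equation}\label{poisson}
\lim_{r\to\infty}e^{(D-s)r}\mathcal P_{s,r}=\mathbf c(s)\,\mathrm{Id}\quad\text{on }\mathcal H_k.
\end{equation}
Here Harish-Chandra's function $\mathbf c(s)$ has no zeros in $\sigma>D/2$. In our strip $|\mathbf c(s)|\asymp|s|^{-a}$, where $a=(d_X-1)/2$.

Write each $w\in\Gamma v$ as $\hat\xi_wa_w$ with $a_w\in\F$. For $\sigma>\delta$, Theorem \ref{main} allows us to define
$$\cD_s(\phi)=\sum_{w\in\Gamma v}|a_w|^{-s}\phi(\xi_w),\qquad E_s(x)=\sum_{w\in\Gamma v}|a_w|^{-s}e^{-sB_{\xi_w}(x)}.$$
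Put $q=\xi_v$ and $y=|a_v|^{-1}e^{-B_q}$. Then $E_s=\sum_{\gamma\in\Gamma_v\backslash\Gamma}(y\circ\gamma)^s$ and $\Delta E_s=s(s-D)E_s$. We continue $E_s$ by the resolvent, as in \cite{CdV}.

\begin{lemma}\label{eisenstein}
The function $E_s$ continues to $\sigma>D/2$, with at most simple poles at the $s_j$. For $r\geq1$ it satisfies $\|E_s\|_{L^2(B(o,r))}\ll e^{\sigma r}$.
\end{lemma}

\begin{proof}
The point $q$ is not conical, since otherwise $\Gamma v$ would accumulate at $0$. The set $\Gamma_qv$ is bounded, so $[\Gamma_q:\Gamma_v]<\infty$. We need a smooth $\Gamma_q$-invariant $\chi:X\to[0,1]$ with bounded gradient and Laplacian, such that
\begin{itemize}
\item the translates of $\supp\chi$ by $\Gamma/\Gamma_q$ are disjoint and locally finite;
\item $\supp(1-\chi)\subset\Gamma_q\Omega$ for a compact $\Omega\subset\bX\setminus\{q\}$.
\end{itemize}
If $q\notin\Lambda$, take a smooth bump function on $\bX$ with small support, equal to $1$ near $q$. If $q$ is parabolic, let $\mathrm{pr}$ be the nearest point projection to $\cC$. Convolve the indicator function of $\{b_q\circ\mathrm{pr}<-1\}$ with a radial bump function of radius $\frac12$. The first property holds by (F2). If $x\in\supp(1-\chi)$, the ray $[x,q)$ passes near $\mathrm{pr}(x)$, hence near $\cC\cap\{b_q=-2\}$, hence near $\Gamma_qo$. This gives the second property.

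Put $E_s^0=\sum_{\Gamma_v\backslash\Gamma}(\chi y^s)\circ\gamma$ and $f_s=(\Delta-s(s-D))E_s^0$. On $\Omega$ we have $y\asymp e^{-d(o,\cdot)}$. So for $\sigma>D/2$ the function $f_s$ is holomorphic in $L^2(\Gamma\backslash X)$, with
$$\|f_s\|_2^2\ll|s|^2\int_\Omega y^{2\sigma}\ll|s|^2.$$
For $\sigma>D$, we have $|E_s-E_s^0|(x)\ll\sum_\gamma e^{-\sigma d(o,\gamma x)}$. This is bounded and integrable on $\Gamma\backslash X$, so it lies in $L^2$. Therefore
$$E_s=E_s^0+(-\Delta-s(D-s))^{-1}f_s,$$
which gives the continuation. The resolvent has norm $O(1/|s|)$, so the second term has norm $O(1)$ in $L^2(\Gamma\backslash X)$.

The map $B(o,r)\to\Gamma\backslash X$ has multiplicity $O(e^{Dr})$, because $\Gamma o$ is uniformly separated. So the second term has norm $O(e^{Dr/2})$ on the ball. The sum defining $E_s^0$ has boundedly many nonzero terms at each point. By \eqref{poisson} at $2\sigma$,
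$$\int_{B(o,r)}|E_s^0|^2\ll\sum_w|a_w|^{-2\sigma}\int_{B(o,r)}e^{-2\sigma B_{\xi_w}}\ll e^{2\sigma r}.\qedhere$$
\end{proof}

\begin{lemma}\label{energy}
For $k\geq1$, the function $\Pi_k\cD_s$ has the same continuation, and
$$\|\Pi_k\cD_s\|_2\ll|s|^a(1+k/|s|)^{D/2}.$$
\end{lemma}

\begin{proof}
Write $E_{s,r}(\zeta)=E_s(\zeta_r)$. For $\sigma>\delta$ we have $\Pi_kE_{s,r}=\mathcal P_{s,r}\Pi_k\cD_s$. For $s$ in a compact set and large $r$, the operator $\mathcal P_{s,r}$ is invertible on $\mathcal H_k$ by \eqref{poisson}. This gives the continuation, and the identity persists.

In polar coordinates
$$\Delta=\partial_r^2+\frac{J'}{J}\partial_r+\frac{\Delta_1}{\sinh^2r}+\frac{\Delta_2}{\sinh^2r\cosh^2r},\qquad J=\sinh^{d_X-1}r\,\cosh^{d_\F-1}r.$$
Here $\Delta_1,\Delta_2\leq0$ are $K$-invariant with sum $\Delta_S$, so they have norm $O(k^2)$ on $\mathcal H_k$. Put $z=s-D/2$ and $u(r)=J^{1/2}\Pi_kE_{s,r}$. Then $u''=(z^2+W)u$, where $W(r)$ is self-adjoint and $\|W\|+\|W'\|\ll k^2e^{-2r}$ for $r\geq1$.

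Note that $|z|\asymp|s|$. Choose $r_0\geq1$ with $e^{r_0}\asymp1+k/|s|$ and $\|W\|\leq|z|^2/2$ for $r\geq r_0$. Put $\mathcal E_0=\|u'\|^2+|z|^2\|u\|^2$ and $\mathcal E=\mathcal E_0-(Wu,u)$. For $r\geq r_0$ we have $\mathcal E\asymp\mathcal E_0$ and
$$\mathcal E'=4(\re z)\re(zu,u')-(W'u,u)\leq\big(2\re z+O(e^{2(r_0-r)})\big)\mathcal E.$$
Since $\|u''\|\ll|z|^2\|u\|$, interpolation on a unit interval gives
$$\int_{r_0}^{r_0+1}\mathcal E_0\,dr\ll|z|^2\int_{r_0}^{r_0+1}\|u\|^2dr\ll|z|^2e^{2\sigma r_0},$$
by Lemma \ref{eisenstein}. So Gronwall's inequality gives $e^{-r\re z}\|u(r)\|\ll e^{Dr_0/2}$ for $r\geq r_0+1$. Let $r\to\infty$ and use \eqref{poisson}.
\end{proof}

In particular $\cD_s$ continues as a distribution on $\partial X$.

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $h(\xi)=\log\|\hat\xi\|$, so that $\|w\|=|a_w|e^{h(\xi_w)}$. The function $e^h$ is the restriction of a positive convex function on $\F^n$. Hence $h$ is Lipschitz, and $\Delta_Sh$ is bounded below as a distribution. For $R\geq1$ put $h_R=e^{\Delta_S/R^2}h$. Then
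$$|h_R-h|\ll R^{-1},\qquad|\nabla^jh_R|\ll_jR^{j-1}\ \ (j\geq1),\qquad\|\Delta_Sh_R\|_1\ll1.$$
The last bound holds because $\Delta_Sh_R$ is bounded below and has mean zero.

Put $F=F_{s,R}=e^{-sh_R}$. It is $O(|s|)$-Lipschitz, and $\|\Delta_SF\|_1\ll|s|^2$. So $F-e^{\Delta_S/k^2}F$ is $O(|s|/k)$ in $L^\infty$ and $O(|s|^2/k^2)$ in $L^1$. Together with the bounds on higher derivatives, this gives
$$\|(1-\Pi_k)F\|_2\ll_j\min\big\{(|s|/k)^{3/2},\ ((R+|s|)/k)^j\big\}.$$
Decompose $F$ dyadically in $k$, starting from $k=\lceil|s|\rceil$, and apply Lemma \ref{energy}. Since $(D-3)/2\leq a$, the first bound shows that the piece at $k$ contributes $O(k^a)$. We use the second bound for $k>(R+|s|)^{1+\epsilon}$. With $a'=a(1+\epsilon)$, we obtain
\begin{equation}\label{pairing}
|\cD_s(F_{s,R})|\ll(R+|s|)^{a'}.
\end{equation}

Let $\psi$ be smooth and decreasing, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. Its transform $\psi_R(s)=\int\psi(Rx)e^{sx}dx$ is $O_j(|s|^{-1}(1+|s|/R)^{-j})$, and $\psi_R(\delta)=\delta^{-1}+O(R^{-1})$. Put
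$$\widetilde\cN(T)=\sum_w\psi\big(R(\log|a_w|+h_R(\xi_w)-\log T)\big)=\frac1{2\pi i}\int_{\sigma=\delta+\epsilon}\psi_R(s)\,\cD_s(F_{s,R})\,T^sds.$$
Then $\widetilde\cN(Te^{-C/R})\leq\cN(T)\leq\widetilde\cN(Te^{C/R})$ for a constant $C$. Let $R\geq2$ be a power of two, and move the line to $\sigma=D/2+\epsilon$. By \eqref{pairing}, the new integral is $O(T^{D/2+\epsilon}R^{a'}\log R)$. The residue of $\cD_s$ at $\delta$ is a limit of positive measures, so it is a measure. That pole therefore contributes $(c+O(R^{-1}))T^\delta$, with $c$ independent of $R$.

For the other poles, let $\rho\geq1$ and apply the three lines theorem to
$$e^{s^2}\prod_j(s-s_j)\cdot\cD_s(F_{s,2\rho}-F_{s,\rho}).$$
This is $O(\rho^{-1})$ on $\sigma=\delta+\epsilon$ and $O(\rho^{a'})$ on $\sigma=D/2+\epsilon$. So the residue of $\cD_s(F_{s,2\rho}-F_{s,\rho})T^s$ at $s_j$ is
$$\ll(T^{\delta+\epsilon}\rho^{-1})^{t_j}(T^{D/2+\epsilon}\rho^{a'})^{1-t_j},$$
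where $t_j\in(0,1)$ is such that the bound equals $T^{s_j}$ at $\rho=1$. The bound is monotone in $\rho$. Summing over $\rho=1,2,4,\dots,R/2$, we find
$$\cN(T)=cT^\delta+O\big((T^{s_1}+T^{\delta+\epsilon}R^{-1}+T^{D/2+\epsilon}R^{a'})\log R\big).$$
Choose $R\asymp T^{(2\delta-D)/(d_X+1)}$. Since $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{Necessity of the hypotheses}\label{limits}

\begin{proof}[Proof of Theorem \ref{general}(2)]
Let $V$ have height $\lambda\geq2$. Restrict it to a standard subgroup $SO^0(2,1)\cong PSL_2(\R)$ containing $A$. Then $V$ contains the space of binary forms of degree $2\lambda$. The exponent of the group generated by $z\mapsto-1/z$ and $z\mapsto z+b$ tends to $\frac12$ as $b\to\infty$ \cite{Be}. So we can choose a torsion-free, finitely generated, non-elementary $\Gamma\subset PSL_2(\R)$ with a cusp and with $\delta<\lambda/(2\lambda-1)$. It is geometrically finite in $G$. As $\delta<1$, there is a point $y$ of the circle outside $\Lambda$.

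For $x$ on the circle, let $\pm l_x$ be the unit linear forms vanishing at $x$. The Cartan decomposition gives $|gl_x|\asymp e^{|g|/2}(|g^--x|+e^{-|g|})$. Let $f_0$ be the sum of the squares of the two variables. For $x\in\Lambda$, put $v_x=l_xl_yf_0^{\lambda-1}$. The norm of a product of forms is comparable to the product of their norms. So
$$\|\gamma v_x\|\asymp e^{\lambda|\gamma|}\big(|\gamma^--x|+e^{-|\gamma|}\big)\geq e^{|\gamma|},$$
uniformly in $x$. Hence $\Gamma v_x$ is discrete, with trivial stabilizer. Let $\cN_x$ be its counting function.

If $x$ is fixed by a parabolic element $p$, then $\|p^jv_x\|\asymp j^{2\lambda-1}$ for $j\geq1$. So $\cN_x(T)\gg_xT^{1/(2\lambda-1)}$.

If $x$ is fixed by a hyperbolic element, the ray $[o,x)$ stays near $\Gamma o$. When $|\gamma^--x|+e^{-|\gamma|}\asymp e^{-j}$, the segment $[o,\gamma^{-1}o]$ passes near the point at distance $j$ on this ray. There are thus $O_x(e^{\delta(t-j)})$ such $\gamma$ with $|\gamma|\leq t$. Hence
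$$\cN_x(T)\ll_x\sum_{j\geq0}(Te^j)^{\delta/\lambda}e^{-\delta j}\ll T^{\delta/\lambda}.$$

Fix $\delta/\lambda<a_1<a_2<1/(2\lambda-1)$. For each integer $i$, consider the sets of $x\in\Lambda$ for which
$$\#\{\gamma:\|\gamma v_x\|\leq T\}<T^{a_1}\text{ for some }T>i,\quad\text{respectively}\quad\cN_x(T)>T^{a_2}\text{ for some }T>i.$$
Both sets are open. They are dense, since both kinds of fixed points are dense in $\Lambda$. By Baire's theorem, some $x$ lies in all of them.
\end{proof}

The next example uses a norm that is homogeneous over $\R$ but not over $\C$.

\begin{proposition}\label{realnorm}
On $\C^{3,1}$ let $\|w\|^2=|\re w|^2+2|\operatorname{Im}w|^2$. There are a non-elementary convex cocompact subgroup of $SU(3,1)$ and a discrete orbit on the light cone such that $\cN(T)=cT^\delta+o(T^\delta/\log T)$ holds for no constant $c$.
\end{proposition}

\begin{proof}
Take a non-elementary Schottky group $\Gamma_0\subset SO^0(2,1)$ with exponent $\delta$, a surjection $\phi:\Gamma_0\to\Z$, and a null vector $v\in\R^{2,1}$ whose line is outside the limit set. For $z\in\C$ with $|z|=1$, embed $\Gamma_0$ in $SU(3,1)$ by $\gamma\mapsto\operatorname{diag}(z^{-3\phi(\gamma)},z^{\phi(\gamma)}\gamma)$. The image is convex cocompact with exponent $\delta$. The orbit $\{z^{\phi(\gamma)}\gamma v\}$ is discrete. Let $n_z(T)=T^{-\delta}\cN(T)$ for this orbit. If $T$ is not the norm of an orbit point, then $n_z(T)$ does not change when $z$ is moved slightly.

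For real $w$ we have $\|e^{it}w\|^{-\delta}=|w|^{-\delta}F(t)$, where $F(t)=(\frac32-\frac12\cos2t)^{-\delta/2}$. By the binomial series, the Fourier coefficients $\widehat F(k)$ are nonnegative, and positive for even $k$.

Let $z$ have finite order $j$. Apply Theorem \ref{main}, with the norm $|\cdot|$, to the $j$ orbits of $\phi^{-1}(j\Z)$ in $\Gamma_0v$. By \eqref{constant} and \eqref{invariance} their leading constants are equal. So each is $c_0/j$, where $c_0$ is the constant of $\Gamma_0v$. Therefore
$$\lim_{T\to\infty}n_z(T)=c_j:=c_0\sum_{k\in\Z}\widehat F(jk).$$
The numbers $c_j$ exceed $c_\infty=c_0\widehat F(0)$ and tend to it.

Let $O_i$ be the set of $z$ with $n_z(T)-n_z(T')>1/\log T$ for some $T'>T>i$. Given an open arc, pick a root of unity $z_1$ in it. Pick $T>i$, not the norm of an orbit point, with $n_{z_1}(T)>c_\infty+2/\log T$. Next pick a root of unity $z_2$ of large order close to $z_1$. Then pick a large $T'$, again not a norm, with $n_{z_2}(T')<c_\infty+1/\log T$. A neighborhood of $z_2$ lies in $O_i$. So $O_i$ has dense interior, and any $z\in\bigcap_iO_i$ gives the example.
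\end{proof}

\section{Application to sphere packings}\label{application}

\begin{proof}[Proof of Corollary \ref{spheres}]
Write $\R^{n,1}=\R^{n-1}\oplus\R e\oplus\R e'$, with $e,e'$ null and $\langle e,e'\rangle=-1$. A point $x\in\R^{n-1}$ corresponds to the null vector $x+e'+\frac12|x|^2e$. Put $l=n-1-j$. Consider a $j$-sphere with center $x$ and radius $r$, whose affine span has orthonormal normals $n_2,\dots,n_l$. It is the set of null lines orthogonal to the orthonormal vectors
$$w_1=r^{-1}\big(x+e'+\tfrac12(|x|^2-r^2)e\big),\qquad w_i=n_i+(n_i\cdot x)e\quad(2\leq i\leq l).$$
So it corresponds equivariantly to the pair $\pm w$, where $w=w_1\wedge\dots\wedge w_l$ lies in the height one representation $V=\bigwedge^l\R^{n,1}$.

Contraction with $e$ maps $V$ to $\bigwedge^{l-1}e^\perp$, on which the induced form is positive semidefinite. Hence $\beta(u)=\langle\iota_eu,\iota_eu\rangle^{1/2}$ is a seminorm on $V$, and $\beta(w)=1/r$. Since $\mathcal P$ is bounded, $|w|\ll1/r$ for its spheres. So for small $\epsilon>0$, the norm $\|u\|=\max(\beta(u),\epsilon|u|)$ equals the curvature on $\mathcal P$.

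This norm is admissible. Indeed, for $\xi=k\xi_+$, an element of $kV_1$ has the form $u=\hat\xi\wedge u'$ with $u'\in\bigwedge^{l-1}\hat\xi^\perp$. Then $\beta(u)=|\langle e,\hat\xi\rangle|\langle u',u'\rangle^{1/2}$, which is $|u|$ times a factor depending only on $\xi$.

The vectors $\pm w$ attached to $\mathcal P$ form finitely many discrete orbits. Apply Theorem \ref{general}(1) to each infinite one, add, and divide by two. If $j=n-2$, then $\dim V_1=1$ and $Z$ is the sphere itself. The last assertion then follows from Lemma \ref{lattice}.
\end{proof}

\end{document}
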